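# A short proof of Steinert's theorem on Newton–Okounkov bodies of flag varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Steinert proved that a Newton–Okounkov body of a partial flag variety, with finitely generated and saturated value semigroup, has exactly one interior lattice point if and only if the line bundle is anticanonical. In that case its polar dual is a lattice polytope. We give a short proof, uniform in all types. The hard implication reduces to the fact that the rhombus spanned by $\rho$ and $w\rho$ has perpendicular diagonals. No root strings, case distinctions or higher cohomology are used.

## 1. Introduction

### The theorem

Let $G$ be a complex semisimple group, which we may take to be simply connected. Fix a maximal torus, a Borel subgroup and a proper parabolic subgroup $T\subset B\subseteq P$. Put $X=G/P$ and $d=\dim X$. Write $\Phi\supset\Phi^+$ for the roots and positive roots, $W$ for the Weyl group, and $(\,,)$ for a $W$-invariant inner product. Let $\rho$ be half the sum of the positive roots. It is also the sum of the fundamental weights.

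Let $\lambda$ be a $P$-regular dominant integral weight. This means that $(\lambda,\alpha)=0$ for the simple roots $\alpha$ of the Levi subgroup of $P$, and $(\lambda,\alpha)>0$ for the other simple roots. Let $\mathcal L_\lambda=G\times_P\mathbb C_{-\lambda}$, and put $R_n=H^0(X,\mathcal L_\lambda^n)$ and $R=\bigoplus_{n\ge0}R_n$.

Give $\mathbb Z^d$ a total order compatible with addition, and let $v\colon R\setminus\{0\}\to\mathbb Z^d$ be a valuation. That is, $v$ vanishes on $\mathbb C^\times$, $v(fg)=v(f)+v(g)$, and $v(f+g)\ge\min\{v(f),v(g)\}$ when $f+g\neq 0$. The *value semigroup* and the *Newton–Okounkov body* are
$$\Gamma=\{(n,v(f)) : n\ge 0,\ 0\ne f\in R_n\},\qquad \Delta=\{x\in\mathbb R^d:(1,x)\in\overline{\operatorname{cone}\Gamma}\}.$$

The valuation has *full rank* if $\Gamma$ spans a space of dimension $\dim R=d+1$. Equivalently, the induced valuation $v(f/g)=v(f)-v(g)$ on $\mathbb C(X)$ takes $d$ linearly independent values. The semigroup is *saturated* if it contains every point of $\mathbb N\times\mathbb Z^d$ that has a positive integer multiple in $\Gamma$.

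**Theorem** (Steinert [S1, Main Theorem]). *Suppose that $v$ has full rank and that $\Gamma$ is finitely generated and saturated. Then the following are equivalent.*

*(i) $\mathcal L_\lambda$ is the anticanonical line bundle of $G/P$.*

*(ii) $\Delta$ has exactly one interior lattice point $p$.*

*In this case the polar dual $(\Delta-p)^*=\{y:\langle x,y\rangle\le1\text{ for all }x\in\Delta-p\}$ is a lattice polytope.*

### Previous work

Rusinko [R] proved the statement about the dual for string polytopes of complete flag varieties of type A. Related results are due to Alexeev and Brion [AB, Theorem 3.8], on anticanonical toric degenerations, and to Kaveh and Villella [KV], on families of polytopes with a Minkowski additivity property.

Steinert [S1] proved the theorem by counting interior lattice points with Weyl's dimension formula and Ehrhart–Macdonald reciprocity. Most of his work goes into (ii)⇒(i). There he determines the sign of every factor in Weyl's product [S1, Lemmas 3.5–3.7]. This takes two inductions on the height of a root, an argument with Dynkin diagrams, and a case analysis of root lengths and root strings, with a separate case for $\mathsf G_2$. He then applies the weighted inequality of arithmetic and geometric means. The statement about the dual is deduced from a theorem of Hibi [Hi].

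In [S2] Steinert extended the equivalence between (i) and the integrality of the dual to toric degenerations of Gorenstein Fano varieties. That proof uses Serre duality and Kodaira vanishing, as well as reciprocity and Hibi's theorem. The same tools can be applied to (ii)⇒(i), with the vanishing theorem doing the work of the sign analysis. Steinert describes the argument of [S1] as the easier one for flag varieties, and I know of no simpler published proof.

### What is new

The new contribution is the proof of (ii)⇒(i) in Step 2 below. We take Weyl's product over *all* positive roots and keep only its absolute value, which is $W$-invariant. Then (ii) forces $\lambda=\rho+w\rho$ for some $w\in W$, and the identity
$$(\rho+w\rho,\ \rho-w\rho)=0$$
identifies $\lambda$. The three root-system lemmas and the inequality of means are no longer needed, and no further theorem is cited in their place.

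Steps 1 and 3 are condensed forms of Steinert's computations. Step 4 proves the needed half of Hibi's theorem directly. No result of [S1] or [S2] is assumed.

### Classical results used

Besides basic facts about root systems, polytopes and line bundles on $G/P$, we use the following textbook results. Both are also used in [S1]. Put
$$D(x)=\prod_{\beta\in\Phi^+}\frac{(x,\beta)}{(\rho,\beta)} .$$

**(A) Borel–Weil theorem and Weyl's dimension formula** ([J, Part II, Chapters 4–5], [Hu, §24.3]). If a dominant weight $\mu$ extends to a character of $P$, then $\dim H^0(G/P,\mathcal L_\mu)=D(\mu+\rho)$.

**(B) Ehrhart–Macdonald reciprocity** ([BR, Theorems 3.23 and 4.1]). For a $d$-dimensional rational polytope $Q\subset\mathbb R^d$ there is a quasi-polynomial $E$ such that, for all integers $n\ge1$,
$$E(n)=\#(nQ\cap\mathbb Z^d),\qquad E(-n)=(-1)^d\,\#(\operatorname{int}(nQ)\cap\mathbb Z^d).$$

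## 2. Translating the hypotheses

This section is standard and is included for completeness.

The roots of the unipotent radical of $P$, and their sum, are
$$\Phi_P=\{\beta\in\Phi:(\lambda,\beta)>0\}\subseteq\Phi^+,\qquad \kappa=\sum_{\beta\in\Phi_P}\beta .$$
The tangent space $\mathfrak g/\mathfrak p$ has weights $-\Phi_P$, so the anticanonical bundle is $\mathcal L_\kappa$. Distinct characters of $P$ give non-isomorphic line bundles. Hence **(i) says that $\lambda=\kappa$.**

The hypotheses on $v$ enter only through the following well-known count (compare [KM, Theorem 2.3]).

**Lemma.** *$\Delta$ is a $d$-dimensional rational polytope, and $\#(n\Delta\cap\mathbb Z^d)=\dim R_n$ for all $n\ge0$.*

*Proof.* Let $(m_i,a_i)$ be finitely many nonzero generators of $\Gamma$. Since $R_0=\mathbb C$, each $m_i\geq 1$. So $\Delta=\operatorname{conv}\{a_i/m_i\}$, and it has dimension $d$ because $v$ has full rank. A lattice point of $\operatorname{cone}\Gamma$ is a nonnegative rational combination of the generators, so it lies in $\Gamma$ by saturation. Therefore $n\Delta\cap\mathbb Z^d=v(R_n\setminus\{0\})$.

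Choose one element of $R_n$ for each of these finitely many values. Elements with distinct values are linearly independent. The chosen elements also span $R_n$, by repeated use of the following claim: if $f,g\in R_n$ have the same value, then for some $c\in\mathbb C$ the element $f-cg$ is zero or has larger value.

Suppose the claim fails. Then $t=f/g$ satisfies $v(t-c)=0$ for all $c\in\mathbb C$. By factoring, $v(q(t))=0$ for every nonzero polynomial $q$. Take $x_1,\dots,x_d\in\mathbb C(X)$ with linearly independent values. The nonzero terms of any sum $\sum_a q_a(t)x_1^{a_1}\cdots x_d^{a_d}$ have distinct values. So $t,x_1,\dots,x_d$ are algebraically independent, contradicting $\dim X=d$. ∎

## 3. Proof of the theorem

Each $w\in W$ permutes the positive roots up to sign, so
$$|D(wx)|=|D(x)|=|D(-x)|. \tag{1}$$

### Step 1. Counting lattice points

By the Lemma and (A),
$$\#(n\Delta\cap\mathbb Z^d)=D(n\lambda+\rho)\qquad(n\ge0). \tag{2}$$
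A quasi-polynomial that agrees with a polynomial at all positive integers agrees with it at all integers. So (B) and (1) give
$$\#(\operatorname{int}(n\Delta)\cap\mathbb Z^d)=|D(n\lambda-\rho)|\qquad(n\ge1). \tag{3}$$

### Step 2. (ii) implies (i)

By (3) we have $|D(\lambda-\rho)|=1$. In particular, the integral weight $\lambda-\rho$ is orthogonal to no root, so it is $W$-conjugate to a strictly dominant integral weight. Thus $\lambda-\rho=w(\rho+\mu)$ with $w\in W$ and $\mu$ dominant. By (1),
$$1=D(\rho+\mu)=\prod_{\beta\in\Phi^+}\Bigl(1+\frac{(\mu,\beta)}{(\rho,\beta)}\Bigr).$$
Every factor is at least $1$, so $\mu=0$. Hence $\lambda=\rho+w\rho$.

Split $\Phi^+$ into $A_+=\Phi^+\cap w\Phi^+$ and $A_-=\Phi^+\cap(-w\Phi^+)$. Since $w\rho$ is half the sum of the roots in $w\Phi^+=A_+\sqcup(-A_-)$,
$$\lambda=\rho+w\rho=\sum_{\beta\in A_+}\beta,\qquad \rho-w\rho=\sum_{\beta\in A_-}\beta. \tag{4}$$
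The vectors $\rho$ and $w\rho$ have the same length, so
$$\sum_{\beta\in A_-}(\lambda,\beta)=(\rho+w\rho,\ \rho-w\rho)=0 .$$
As $\lambda$ is dominant, it follows that $(\lambda,\beta)=0$ for every $\beta\in A_-$. For $\beta\in A_+$ we have $(\lambda,\beta)=(\rho,\beta)+(\rho,w^{-1}\beta)>0$. Therefore $A_+=\Phi_P$, and (4) says that $\lambda=\kappa$.

### Step 3. (i) implies (ii)

Let $u$ be the longest element of the Weyl group of the Levi subgroup of $P$. It fixes $\lambda$, and so it permutes $\Phi_P$. It maps the set $\Phi^+\setminus\Phi_P$ of positive Levi roots onto its negative. Hence $\rho+u\rho=\kappa$.

If $\lambda=\kappa$, it follows that $(n+1)\lambda-\rho=u(n\lambda+\rho)$. By (1), (2) and (3),
$$\#\bigl(\operatorname{int}((n+1)\Delta)\cap\mathbb Z^d\bigr)=\#(n\Delta\cap\mathbb Z^d)\qquad(n\ge0). \tag{5}$$
The case $n=0$ is (ii).

### Step 4. The dual is a lattice polytope

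Assume (i) and (ii), and put $Q=\Delta-p$. Since $p$ is a lattice point, (5) also holds for $Q$. Since $0$ is interior to $Q$, we can write
$$Q=\{x:\langle x,y_j\rangle\le1\text{ for all }j\}$$
with one inequality for each facet. Then $Q^*=\operatorname{conv}\{y_j\}$.

Put $h(x)=\max_j\langle x,y_j\rangle$. This is positive for $x\neq0$ because $Q$ is bounded. For each integer $n\ge0$,
$$nQ=\{h\le n\}\ \subseteq\ \{h<n+1\}=\operatorname{int}((n+1)Q).$$
By (5) these two sets contain the same lattice points. So no lattice point $x$ has $n<h(x)<n+1$. In other words, $h$ takes integer values on $\mathbb Z^d$.

On the cone over the $j$-th facet we have $h=\langle\,\cdot\,,y_j\rangle$. This cone is $d$-dimensional, so it contains arbitrarily large balls. In particular it contains a lattice point $x$ together with $x+e_1,\dots,x+e_d$, where the $e_i$ are the standard basis vectors. Then
$$\langle e_i,y_j\rangle=h(x+e_i)-h(x)\in\mathbb Z\qquad(1\le i\le d).$$
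So every $y_j$ is a lattice point, and $Q^*$ is a lattice polytope. ∎

## 4. Remarks

1. Section 3 uses only that $\Delta$ is a full-dimensional rational polytope satisfying (2). It therefore applies to any polytope with this property, whether or not it has been realized as a Newton–Okounkov body.

2. The formula for $\rho-w\rho$ in (4) is classical. So is the device of comparing the lengths of $\rho$-shifted weights. Both appear in Kostant's work on Lie algebra cohomology [K, §5]. Their use for the implication (ii)⇒(i) appears to be new.
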